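\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\RG}{\mathbf{R}\Gamma}
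\newcommand{\cl}{\mathrm{cl}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\calt}{\mathrm{calt}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{ch}

\title{Rigidity of closure operations in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A35. Secondary: 13C14, 13D45, 14B05, 14F18, 19D55}
\keywords{closure operation, colon-capturing, tight closure, rational singularities, big Cohen-Macaulay algebra, multiplier ideal}

\begin{document}

\begin{abstract}
We prove that in equal characteristic zero there is only one tight-closure-like theory of parameter ideals. A persistent closure operation that captures colons, has the monomial property, and is semi-prime on parameter ideals must agree with the Koszul-Hironaka closure on all parameter ideals of local domains essentially of finite type over a field. In particular, it detects rational singularities. If the operation is defined on modules, it lies between the Koszul-Hironaka closure and the canonical alteration closure, and it is trivial on rings of KLT type. It follows that every weakly functorial family of big Cohen-Macaulay algebras computes the multiplier module. The proof does not use reduction modulo $p$. The role of Frobenius is played by Galois conjugation on finite covers, which we produce using algebraic $K$-theory. We also show that persistence and colon-capturing generate exactly the Koszul-Hironaka closure in characteristic zero and the plus closure in characteristic $p>0$.
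\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tight closure has many counterparts in equal characteristic zero. One can reduce modulo $p$ \cite{HH0}, take ultraproducts \cite{Sch, AS}, or contract from big Cohen-Macaulay algebras \cite{HH95}. Epstein, McDonald, R.G.\ and Schwede \cite{EMRS} recently added operations built from a resolution of singularities $Y \to \Spec R$. The smallest of these is the \emph{Koszul-Hironaka (KH) closure}
\[
I^{\KH} = \ker\big(R \to H_0(\mathbf{f};\RG(Y,\cO_Y))\big), \qquad I = (\mathbf{f}),
\]
and the largest is the \emph{canonical alteration closure} $I^{\calt}$. These operations differ from each other and from tight closure. On parameter ideals, however, they all agree \cite[Theorem C]{EMRS}.

In characteristic $p>0$ there is a simple reason for agreement of this kind. A persistent closure is stable under Frobenius, and a proper Frobenius-stable submodule of $H^d_\fm(R)$ over a complete local domain lies in the tight closure of zero \cite{Smi97}. No such reason has been available in characteristic zero, where comparisons have been made one construction at a time.

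\begin{question*}
Do the formal properties of a closure operation in characteristic zero already force it to see resolutions of singularities?
\end{question*}

We show that they do. Let $\cC$ be the category of excellent local domains containing $\bQ$ and having a dualizing complex, with all local homomorphisms. Call a ring in $\cC$ \emph{algebraic} if it is essentially of finite type over a field. For a closure operation $\cl$ on the ideals of the rings in $\cC$, consider the following conditions.
\begin{enumerate}
\item[(P)] \emph{Persistence}: $I^{\cl}S \subseteq (IS)^{\cl}$ for every map $R\to S$ in $\cC$.
\item[(C)] \emph{Colon-capturing}: $(x_1,\dots,x_n):x_{n+1} \subseteq (x_1,\dots,x_n)^{\cl}$ whenever $x_1,\dots,x_{n+1}$ is part of a system of parameters.
\item[(M)] \emph{Monomial property}: $(x_1\cdots x_d)^{t-1}\notin (x_1^t,\dots,x_d^t)^{\cl}$ for every system of parameters $x_1,\dots,x_d$ and every $t\ge 1$.
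\item[(S)] \emph{Semi-primality on parameters}: if $J,J'$ are generated by full systems of parameters and $aJ\subseteq J'$, then $aJ^{\cl}\subseteq (J')^{\cl}$.
\end{enumerate}
KH closure satisfies all four conditions. So does any persistent closure defined by big Cohen-Macaulay modules or algebras.

\begin{theoremA}[Theorem \ref{thm.main}]
Suppose $\cl$ satisfies {\rm (P), (C), (M)} and {\rm (S)}, and let $R$ be algebraic. Then
\[
J^{\cl}=J^{\KH}
\]
for every ideal $J\subseteq R$ generated by part of a system of parameters. In particular, $R$ has rational singularities if and only if one, equivalently every, ideal generated by a full system of parameters is $\cl$-closed.
\end{theoremA}

The two containments have different proofs. One of them needs fewer hypotheses and holds for all ideals.

\begin{theoremB}[Corollaries \ref{cor.smallest} and \ref{cor.charp}]
KH closure is the smallest closure operation on $\cC$ satisfying {\rm (P)} and {\rm (C)}. On excellent local domains of characteristic $p>0$, the smallest such operation is plus closure.
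\end{theoremB}

This characterizes KH closure without mentioning resolutions. It also identifies the characteristic $p$ closure proposed in \cite[Question 8.1]{EMRS}.

For operations on modules, Theorem A gives an upper bound that is not restricted to parameter ideals.

\begin{theoremC}[Theorem \ref{thm.modules}, Corollary \ref{cor.test}]
Let $\cl$ be a functorial, residual and persistent closure operation on finitely generated modules over the rings in $\cC$, satisfying {\rm (C)} and {\rm (M)}. If $R$ is algebraic, then for all ideals $I$ and all finitely generated modules $L\subseteq M$,
\[
I^{\KH}\subseteq I^{\cl} \qquad\text{and}\qquad L^{\cl}_M\subseteq L^{\calt}_M .
\]
If $R$ is of KLT type, every submodule is $\cl$-closed. If $R$ is normal and quasi-Gorenstein, the test ideal of $\cl$ is the multiplier ideal.
\end{theoremC}

\begin{corollaryD}[Corollary \ref{cor.bcm}]
Let $R\mapsto B_R$ be a weakly functorial assignment of balanced big Cohen-Macaulay algebras on $\cC$, and let $R$ be algebraic of dimension $d$. Then $H^d_\fm(R)$ has the same kernel in $H^d_\fm(B_R)$ as in $H^d_\fm(\RG(Y,\cO_Y))$. Thus $R$ has rational singularities if and only if it is Cohen-Macaulay and $H^d_\fm(R)\to H^d_\fm(B_R)$ is injective. If $R$ is of KLT type, then $R\to B_R$ is pure.
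\end{corollaryD}

The hard containment in Theorem A is $J^{\cl}\subseteq J^{\KH}$. Its proof has two parts.
\begin{enumerate}
\item The classes in $H^d_\fm(R)$ coming from $\cl$ are stable under finite extensions and Galois conjugation. By (M), their traces to any Noether normalization of any finite cover must vanish. This says that they are annihilated by the K\"ahler forms of top degree on all finite covers.
\item Every regular form of top degree on a resolution is a sum of traces of such K\"ahler forms. We obtain the required covers as Chern cycles of a $K$-theory class on the product of $\Spec R$ with a punctured power of a cuspidal cubic.
\end{enumerate}

\subsection{Earlier work}
Axioms for closure operations and their relation to big Cohen-Macaulay modules and algebras were studied by Dietz \cite{Die} and R.G.\ \cite{RG}. For tight closure, the link with rational singularities is due to Smith \cite{Smi97}, Hara \cite{Har} and Mehta-Srinivas \cite{MeS}.

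The idea of applying functoriality to the projection from a Rees algebra onto its degree zero part is Ma's \cite{Ma}. Ma and Schwede used it to show that BCM-rational singularities are pseudo-rational \cite{MS}. Schwede \cite{Schw} has since shown that weakly functorial big Cohen-Macaulay algebras receive a map from $\RG(Y,\cO_Y)$, which gives one containment in Corollary D. Our proof of Theorem B uses the same exact triangle as these papers. What we add is that a single colon relation suffices.

The opposite containment in Corollary D was known for the algebra built from ultraproducts, by work of Schoutens \cite{Sch} and Yamaguchi \cite{Yam} that rests on reduction modulo $p$. Ma and Schwede raised the question for arbitrary big Cohen-Macaulay algebras \cite[Section 3]{MS}. Corollary D treats every algebra that belongs to a weakly functorial family. It makes no claim about other algebras.

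Step (1) above is related to the use of Jacobian ideals as test elements \cite{LS,HH0}. Step (2) was suggested by the discovery of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} that non-K\"ahler forms on a singular variety contribute to its $K$-theory. The use of differential forms as invariants of zero-cycles goes back to Mumford \cite{Mum}, and the additive version to Bloch and Esnault \cite{BE}.

\section{Background}

\subsection{Closure operations}
A \emph{closure operation} is extensive, order-preserving and idempotent. A closure on finitely generated modules is \emph{functorial} if $f(L^{\cl}_M)\subseteq f(L)^{\cl}_{M'}$ for every linear map $f:M\to M'$. It is \emph{residual} if $L^{\cl}_M$ is the preimage of $0^{\cl}_{M/L}$. A residual closure is \emph{persistent} if $0^{\cl}_M$ maps into $0^{\cl}_{S\otimes_R M}$ for every map $R\to S$ in $\cC$. Functoriality, applied to multiplication by $a$ on $R$, implies (S).

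\begin{setting}
Unless stated otherwise, $(R,\fm)$ is a ring in $\cC$ of dimension $d$, and $Y\to\Spec R$ is a projective resolution of singularities. For a system of parameters $\bx=x_1,\dots,x_d$, we write $\bx^t=x_1^t,\dots,x_d^t$. We write $[u/\bx]$ for the image of $u\in R/(\bx)$ in $H^d_\fm(R)=\varinjlim R/(\bx^t)$.
\end{setting}

If $\by$ is another system of parameters and $y_i=\sum_j a_{ij}x_j$, then
\begin{equation}\label{eq.det}
[u/\bx]=[\det(a_{ij})\,u/\by] \qquad\text{and}\qquad \det(a_{ij})\cdot(\bx)\subseteq(\by).
\end{equation}

\subsection{Closures defined by resolutions}
Set
\[
Z_R=\ker\big(H^d_\fm(R)\to H^d_\fm(\RG(Y,\cO_Y))\big).
\]
Suppose $R$ is normal, and let $E=H^d_\fm(\omega_R)$, the injective hull of the residue field. The \emph{multiplier module} is $\mJ(\omega_R)=\Gamma(Y,\omega_Y)\subseteq\omega_R$. Grothendieck duality and local duality give an exact sequence
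\begin{equation}\label{eq.dual}
0\to Z_R\to H^d_\fm(R)\xrightarrow{\ \eta\,\mapsto\,(s\,\mapsto\, s\eta)\ }\Hom_R(\mJ(\omega_R),E)\to 0 .
\end{equation}

The canonical alteration closure $L^{\calt}_M$ consists of the $u\in M$ such that $\bar u\otimes s=0$ in $(M/L)\otimes_R\Gamma(Y',\omega_{Y'})$ for all regular alterations $Y'\to\Spec R$ and all $s\in\Gamma(Y',\omega_{Y'})$. We use the following results. None of them relies on reduction modulo $p$.

\begin{theorem}[{\cite[Sections 3, 4 and 6]{EMRS}}]\label{thm.emrs}
\leavevmode
\begin{enumerate}[\rm(a)]
\item KH closure is a persistent closure operation, independent of $Y$ and $\mathbf f$. It is defined for non-local rings as well, commutes with localization, and satisfies $I^{\KH}=(IS)^{\KH}\cap R$ for finite extensions of domains $R\subseteq S$.
\item KH closure satisfies {\rm (C)}. Moreover, $\fm^{\KH}=\fm$ and $(x_1^t,x_2,\dots,x_d)^{\KH}:x_1^{t-1}\subseteq(\bx)^{\KH}$.
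\item $u\in(\bx)^{\KH}$ if and only if $[u/\bx]\in Z_R$. Also $(\bx)^{\KH}=(\bx)\Gamma(Y,\omega_Y):_R\Gamma(Y,\omega_Y)$.
\item $I^{\KH}=\bigcap_t (I+(g^t))^{\KH}$ for $g\in\fm$.
\item $R$ has rational singularities if and only if some $(\bx)$ is KH closed, if and only if all ideals are KH closed.
\item If $R$ is normal, the test ideal of $\calt$ is the de Fernex-Hacon multiplier ideal $\mJ(R)$. It is the unit ideal exactly when $R$ is of KLT type.
\end{enumerate}
\end{theorem}

By (b) and (c), KH closure satisfies (M) and (S).

\subsection{$K$-theory and cdh descent}\label{subsec.K}
In this subsection and in Section \ref{sec.forms}, schemes are essentially of finite type over $\bQ$. Differential forms, Hochschild homology $HH$ and negative cyclic homology $HN$ are taken over $\bQ$. For a presheaf of spectra $P$, let $P_{\cdh}$ be its cdh-fibrant replacement and let $\cF_P$ be the fiber of $P\to P_{\cdh}$. We need three facts.
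\begin{enumerate}
\item[(K1)] The Chern character $K\to HN$ induces a natural equivalence $\cF_K\simeq\cF_{HN}$. See \cite[Theorem 4.6]{CHSW} and \cite[Theorem 1.6]{CHW}.
\item[(K2)] There are natural isomorphisms $\pi_m HH_{\cdh}(V)\cong\prod_i H^{i-m}_{\cdh}(V,\Omega^i)$. If $V$ is regular, then $HH(V)\simeq HH_{\cdh}(V)$, and the cdh and Zariski cohomology of $\Omega^i$ agree. See \cite[2.1, 2.2, 2.4, 2.5]{CHW}.
\item[(K3)] There is a natural multiplicative map $e:HH_m(V)\to\prod_i H^{i-m}(V,\Omega^i_V)$ that carries Connes' operator to the de Rham differential. Composed with the trace $K_0\to HN_0\to HH_0$, it gives the Chern character $(\ch_i)_i$ in Hodge cohomology. See \cite{Lod,Wei}.
\end{enumerate}
By the splitting principle, the Adams operation $\psi^2$ satisfies $\ch_i\circ\psi^2=2^i\ch_i$ on classes of vector bundles. The shuffle product makes $HH\to HH_{\cdh}$ a map of presheaves of algebras. Hence $\cF_{HH}$ is a module over $HH$, and the boundary map $\partial:\pi_{m}HH_{\cdh}\to\pi_{m-1}\cF_{HH}$ is $HH$-linear up to sign.

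Connes' operator $HH[1]\to HN$ and (K1) give a natural homomorphism
\[
\delta:\pi_{-1}\cF_{HH}(V)\to\pi_0\cF_{HN}(V)\cong\pi_0\cF_K(V)\to K_0(V).
\]
If $\bar b\in HH_{-1}(V)$ denotes the image of $b$, then (K3) gives
\begin{equation}\label{eq.chdelta}
\ch(\delta b)=\pm\, d\,e(\bar b).
\end{equation}

\section{Colon-capturing and the lower bound}

We first show that every element of a KH closure comes from one colon relation in a larger ring. The statement holds in any characteristic.

\begin{proposition}\label{prop.colon}
Let $(R,\fm)$ be an excellent local domain and $I=(f_1,\dots,f_n)\subseteq\fm$. Let $V\to\Spec R$ be a projective surjective map from an integral scheme. Suppose $u\in R$ maps to zero in $H_0(\mathbf f;\RG(V,\cO_V))$. Then there exist a local domain $S$ essentially of finite type over $R$, a surjection $\phi:S\to R$, part of a system of parameters $x_1,\dots,x_{n+1}$ of $S$, and $w\in S$, such that
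\[
x_{n+1}w\in(x_1,\dots,x_n),\qquad \phi(x_i)=f_i\ \ (i\le n),\qquad \phi(w)\equiv u \pmod I .
\]
\end{proposition}

\begin{proof}
Replacing $V$ by $V\times\bP^n$ does not change $\RG(V,\cO_V)$. So we may assume that the generic fiber of $V\to\Spec R$ has dimension at least $n$. Let $T$ be the homogeneous coordinate ring of a projective embedding of $V$ over $R$. It is a graded domain with $T_0=R$. Localizing at the generic point of $\Spec R$ shows that $T_+$ has height at least $n+1$. There is an exact triangle
\[
[\RG_{T_+}(T)]_0\to R\to\RG(V,\cO_V)\xrightarrow{+1}.
\]
Tensoring with the Koszul complex on $\mathbf f$, we see that the class of $u$ in $T/IT$ lifts to $H_0(\mathbf f;\RG_{T_+}(T))$.

The complex $\RG_{T_+}(T)$ is the colimit of the cohomological Koszul complexes on powers of generators of $T_+$. So there are $h_1,\dots,h_r\in T$, generating an ideal with radical $T_+$, such that $u$ is in the image of
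\[
H^n(\mathbf f,\mathbf h;T)\to H^n(\mathbf f;T)=T/IT .
\]
Explicitly, let $G$ be the free $T$-module with basis $e_1,\dots,e_n,e'_1,\dots,e'_r$. Define $\sigma:G\to T$ by $\sigma(e_i)=f_i$ and $\sigma(e'_j)=h_j$. Then there is a linear map $c:\bigwedge^nG\to T$ with $c(e_1\wedge\dots\wedge e_n)\equiv u\pmod{IT}$ and
\begin{equation}\label{eq.cocycle}
\sum_{i=1}^{n+1}(-1)^i\sigma(v_i)\,c(v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_{n+1})=0
\qquad\text{for all } v_1,\dots,v_{n+1}\in G.
\end{equation}

Put $f_{n+1}=0$ and $e_{n+1}=0$. We choose $x_i\in f_i+T_+\cdot(\mathbf h)$ successively so that $(x_1,\dots,x_i)$ has height $i$, for $1\le i\le n+1$. This is possible by prime avoidance for cosets. Indeed, a minimal prime of $(x_1,\dots,x_{i-1})$ has height at most $n$, so it does not contain $T_+\cdot(\mathbf h)$.

Write $x_i=\sigma(v_i)$ with $v_i\in e_i+\sum_jT_+e'_j$, and set $w=c(v_1\wedge\dots\wedge v_n)$. Then $x_{n+1}w\in(x_1,\dots,x_n)$ by \eqref{eq.cocycle}, and $w\equiv u$ modulo $IT+T_+$. Let $S$ be the localization of $T$ at $\fm+T_+$, and let $\phi$ be reduction modulo $T_+$. Since $S$ is a catenary local domain, the $x_i$ are part of a system of parameters.
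\end{proof}

\begin{corollary}\label{cor.smallest}
If $\cl$ satisfies {\rm (P)} and {\rm (C)}, then $I^{\KH}\subseteq I^{\cl}$ for every ideal $I$ of every ring in $\cC$. Thus KH closure is the smallest closure operation with these two properties.
\end{corollary}

\begin{proof}
We may assume $I\subseteq\fm$. For $u\in I^{\KH}$, apply Proposition \ref{prop.colon} with $V=Y$. The ring $S$ is in $\cC$, and $w\in(x_1,\dots,x_n)^{\cl}$ by (C). By (P) we get $\phi(w)\in I^{\cl}$, so $u\in I^{\cl}$. KH closure itself satisfies (P) and (C) by Theorem \ref{thm.emrs}.
\end{proof}

\section{Differential forms on finite covers}\label{sec.forms}

This section supplies the finite covers needed for the upper bound. For a finite extension of fields $F\subseteq F'$ of characteristic zero, we write $\Tr_{F'/F}$ also for the induced map $\Omega^N_{F'}=F'\otimes_F\Omega^N_F\to\Omega^N_F$.

\begin{proposition}\label{prop.forms}
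Let $R$ be a normal local domain essentially of finite type over $\bQ$. Suppose its fraction field $F$ has transcendence degree $N\ge1$. Then every $s\in\Gamma(Y,\Omega^N_Y)\subseteq\Omega^N_F$ is a $\bQ$-linear combination of forms
\[
\Tr_{F'/F}\,(a_1\,da_2\wedge\dots\wedge da_{N+1}),
\]
where $F'/F$ is finite and the $a_i\in F'$ are integral over $R$.
\end{proposition}

\begin{proof}
Put $n=N+1$. We write $X_R$ for $X\times_{\bQ}\Spec R$, and similarly for other base changes.

\smallskip\noindent\emph{Step 1: an auxiliary variety.}
Let $C$ be the projective cuspidal cubic over $\bQ$. Its smooth locus is $\bA^1$, with a coordinate $g$ such that $dg$ generates the dualizing sheaf of $C$. Let $X=C^n$. Its smooth locus is $\bA^n$, with coordinates $g_1,\dots,g_n$. Let $o\in\bA^n$ be the origin and $W=X\setminus\{o\}$.

Duality gives an isomorphism $\Res:H^n(X,\cO_X)\to\bQ$. We normalize it so that, over any field, the class $[f/(g_1-a_1,\dots,g_n-a_n)]$ supported at a rational point $a\in\bA^n$ is sent to $f(a)$. In particular, the image $\xi$ of $[1/(g_1,\dots,g_n)]\in H^n_o(\cO_X)$ generates $H^n(X,\cO_X)$. It follows that $H^n(W,\cO_W)=0$. The vector field $v=g_1\,\partial/\partial g_1$ comes from a $\mathbb G_m$-action, so it is a derivation of $\cO_X$. It satisfies $v(\xi)=-\xi$.

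As $X$ and $W$ have dimension $n$, we have $HH_{-n}(X)=H^n(X,\cO_X)$ and $HH_{-n}(W)=H^n(W,\cO_W)=0$. For any $V$, the normalization $V\times\bP^1\to V\times C$ is an abstract blow-up that is an isomorphism over $V\times\{\text{cusp}\}$ on reduced structures. So it induces an equivalence on $HH_{\cdh}$. By (K2), $HH_{\cdh}(X)\simeq HH((\bP^1)^n)$, which is concentrated in degree zero. Hence $\xi$ lifts to a class $\beta\in\pi_{-n}\cF_{HH}(X)$. Since $HH_{-n}(W)=0$, we can write
\[
\beta|_W=\partial\alpha\qquad\text{with}\quad\alpha\in\pi_{-N}HH_{\cdh}(W).
\]

\smallskip\noindent\emph{Step 2: two classes in $K$-theory.}
The resolution is an isomorphism outside a proper closed subset $D\subset\Spec R$. All residue fields of $D$ and of its preimage in $Y$ have transcendence degree less than $N$. So $H^0_{\cdh}(-,\Omega^N)$ vanishes on both, as one sees on a cdh cover by regular schemes. The Mayer-Vietoris sequence of the blow-up now gives
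\[
H^0_{\cdh}(\Spec R,\Omega^N)=\Gamma(Y,\Omega^N_Y).
\]
By (K2), we may view $s$ as an element of $\pi_NHH_{\cdh}(\Spec R)$. Its restriction to the generic point is the form $s_F\in HH_N(F)=\Omega^N_F$. Define
\[
y=\delta\,\partial(s\times\alpha)\in K_0(W_R),\qquad \tilde y=\delta(s_F\times\beta)\in K_0(X_F).
\]
Since $\partial$ is linear over $HH(F)$, these classes have the same restriction to $W_F$ up to sign. We change the sign of $y$ if necessary so that the restrictions agree. As $\Omega^{N+1}_F=0$, equation \eqref{eq.chdelta} gives
\begin{equation}\label{eq.chy}
\ch_n(\tilde y)=\pm\, s_F\otimes d\xi\ \in\ \Omega^N_F\otimes_\bQ H^n(X,\Omega^1_X)\subseteq H^n(X_F,\Omega^n_{X_F}).
\end{equation}

\smallskip\noindent\emph{Step 3: recovering $s$ from $\tilde y$.}
For a finitely generated field $L$ over $\bQ$, we have
\[
H^n(X_L,\Omega^n_{X_L})=\bigoplus_j\Omega^j_L\otimes_\bQ H^n(X,\Omega^{n-j}_X).
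\]
Define $\rho:K_0(X_L)\to\Omega^N_L$ by taking $\ch_n$, projecting to the summand $j=N$, contracting with $v$, and applying $\Res$. This map commutes with extension of $L$ and satisfies $\rho\circ\psi^2=2^n\rho$. The contraction of $d\xi$ with $v$ is $v(\xi)=-\xi$, so \eqref{eq.chy} gives
\begin{equation}\label{eq.rhoy}
\rho(\tilde y)=\pm s_F .
\end{equation}

Let $a=(a_1,\dots,a_n)\in\bA^n(L)$. Near $a$, the sheaf $\cO_a$ is resolved by the Koszul complex on the functions $g_i-a_i$. So $\ch_n[\cO_a]$ is, up to a universal sign, the image of the local fundamental class
\[
\left[\frac{(dg_1-da_1)\wedge\dots\wedge(dg_n-da_n)}{g_1-a_1,\ \dots,\ g_n-a_n}\right].
\]
Among the terms containing exactly one $dg_i$, only the one containing $dg_1$ survives contraction with $v$. Hence $\rho[\cO_a]=\pm a_1\,da_2\wedge\dots\wedge da_n$. Now let $z\in\bA^n_F$ be a closed point with coordinates $a_i\in F(z)$. Extending scalars to a splitting field of $F(z)$ gives
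\begin{equation}\label{eq.rhoz}
\rho[\cO_z]=\pm\Tr_{F(z)/F}\,(a_1\,da_2\wedge\dots\wedge da_n).
\end{equation}

\smallskip\noindent\emph{Step 4: representing the class by points integral over $R$.}
The scheme $W_R$ is quasi-projective over $R$. So $y$ is a difference of classes of vector bundles, each of which is globally generated after an ample twist. Therefore $y=f^*y_G$ for some map $f:W_R\to G$ to a product of Grassmannians over $\bQ$ and some $y_G\in K_0(G)$.

Let $\Phi=\prod_{i=0}^{n-1}(\psi^2-2^i)$. The operation $\psi^2$ acts by $2^i$ on the $i$th graded piece of the codimension filtration of $K_0(G)_\bQ$. Hence $\Phi(y_G)$ is a rational combination of classes $[\cO_\Sigma]$ of Schubert varieties $\Sigma$ of codimension at least $n$.

A product $H$ of general linear groups acts transitively on $G$. It acts trivially on $K_0(G)$, and $H(\bQ)$ is Zariski dense in $H$ over every field extension. Let $\kappa$ be the residue field of $R$. The schemes $W_\kappa$ and $W_F$ have dimension $n$, and their singular loci have smaller dimension. By Kleiman's transversality theorem \cite{Kle}, after translating each $\Sigma$ by a general element of $H(\bQ)$, we have:
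\begin{enumerate}[(i)]
\item $f^{-1}(\Sigma)\cap W_\kappa$ is a finite subset of $\bA^n_\kappa$;
\item $f^{-1}(\Sigma)\cap W_F$ is a finite subset of $\bA^n_F$ that maps to the smooth locus of $\Sigma$, and $f$ is transverse to $\Sigma$ at these points. The set is empty if $\Sigma$ has codimension greater than $n$.
\end{enumerate}
By (ii), the restriction of $f^*[\cO_\Sigma]$ to $W_F$ is the sum of the classes $[\cO_z]$ of these finitely many points. Since $o$ is a smooth point, the localization sequence \cite{TT} shows that the kernel of $K_0(X_F)\to K_0(W_F)$ is generated by $[\cO_o]$. We conclude that
\begin{equation}\label{eq.cycle}
\Phi(\tilde y)=\sum_zc_z[\cO_z]\quad\text{in }K_0(X_F)_\bQ ,
\end{equation}
where each $z$ is either $o$ or a point of one of the sets in (ii).

We claim that the coordinates of each $z$ are integral over $R$. This is clear for $o$. Otherwise, let $\bar z$ be the closure of $z$ in $X_R$. It is contained in $f^{-1}(\Sigma)\cup\{o\}_R$. By (i), its closed fiber is a finite subset of $\bA^n_\kappa$. Since $\bar z$ is proper over the local ring $R$, it is finite over $R$ and does not meet $(X\setminus\bA^n)_R$. This proves the claim.

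Finally, apply $\rho$ to \eqref{eq.cycle}. By \eqref{eq.rhoy}, the left side becomes $\pm\prod_{i<n}(2^n-2^i)\,s_F$, a nonzero rational multiple of $s_F$. By \eqref{eq.rhoz}, the right side becomes a combination of traces of the required kind.
\end{proof}

\section{The monomial property and the upper bound}

Throughout this section, $\cl$ satisfies (P), (M) and (S). For $R$ in $\cC$, define
\[
N(R)=\big\{\,[u/\bx]\ \big|\ \bx\text{ a system of parameters},\ u\in(\bx)^{\cl}\,\big\}\subseteq H^d_\fm(R).
\]

\begin{lemma}\label{lem.N}
The set $N(R)$ is a submodule of $H^d_\fm(R)$, and it contains no class $[1/\by]$. If a map $R\to S$ in $\cC$ sends systems of parameters to systems of parameters, then it sends $N(R)$ into $N(S)$.
\end{lemma}

\begin{proof}
Fix a system of parameters $\by$. By \eqref{eq.det} and (S), every element of $N(R)$ can be written, for all large $t$, as $[w/\by^t]$ with $w\in(\by^t)^{\cl}$. So $N(R)$ is a submodule.

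Suppose $[1/\by]=[w/\by^t]$ with $w\in(\by^t)^{\cl}$, and put $y=y_1\cdots y_d$. For $t'\gg t$ we have $y^{t'-1}-y^{t'-t}w\in(\by^{t'})$. Also $y^{t'-t}w\in(\by^{t'})^{\cl}$ by (S). This contradicts (M). The last assertion follows from (P).
\end{proof}

Let $A$ be a complete regular local ring of dimension $d$, and let $T$ be a domain that is a finite extension of $A$. The field trace maps $T$ to $A$, so it induces $\Tr_{T/A}:H^d(T)\to H^d(A)$. Here and below, $H^d$ denotes local cohomology at the maximal ideal.

\begin{lemma}\label{lem.galois}
With this notation, $\Tr_{T/A}(N(T))=0$.
\end{lemma}

\begin{proof}
Let $L$ be a Galois closure of $\Frac T$ over $\Frac A$, with group $\Gamma$. Let $T'$ be the integral closure of $A$ in $L$. It is a complete local domain, and $\Gamma$ acts on it by automorphisms in $\cC$. Let $\by$ be a regular system of parameters of $A$.

Suppose $\eta=[w/\by^t]\in N(T)$. By Lemma \ref{lem.N}, the submodule $N(T')$ contains the image of $\eta$ and is stable under $\Gamma$. So it contains
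\[
\sum_{\sigma\in\Gamma}\sigma(\eta)=[L:\Frac T]\cdot[\Tr_{T/A}(w)/\by^t].
\]
Thus $N(T')$ contains the image of $\Tr_{T/A}(\eta)\in H^d(A)$. Every nonzero element of $H^d(A)$ has a multiple equal to the socle generator $[1/\by]$. Since $[1/\by]\notin N(T')$, we must have $\Tr_{T/A}(\eta)=0$.
\end{proof}

We next show that such traces detect every class outside $Z_R$. This statement does not involve $\cl$.

\begin{proposition}\label{prop.detect}
Let $R$ be algebraic of dimension $d\ge1$, let $\bx$ be a system of parameters, and let $u\notin(\bx)^{\KH}$. Then there exist a map $R\to T$ in $\cC$ taking $\bx$ to a system of parameters, a complete regular local subring $A\subseteq T$ over which $T$ is finite, and $t\in T$, such that
\[
\Tr_{T/A}\big(t\,[u/\bx]\big)\ne0 .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm.emrs}(a), we may replace $R$ by the localization of its normalization at a suitable maximal ideal. So assume $R$ is normal. We write $\eta$ for $[u/\bx]$ in each ring that occurs.

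\smallskip\noindent\emph{Step 1: descent to $\bQ$.}
Suppose $R$ is essentially of finite type over $k$. We can write $R=(B\otimes_{k_0}k)_\fq$, where $k_0\subseteq k$ is a finitely generated subfield and $B$ is a finitely generated $k_0$-algebra. After enlarging $k_0$, we may assume that $\fq$ is generated by elements of $B$, and that $u$ and $\bx$ lie in $R_0=B_{\fq\cap B}$. The map $R_0\to R$ is faithfully flat, and the maximal ideal $\fm_0$ of $R_0$ generates $\fm$. So $R_0$ is a normal local domain of dimension $d$, essentially of finite type over $\bQ$, with system of parameters $\bx$. By persistence of KH closure, $u$ is not in the KH closure of $\bx R_0$. Therefore $\eta\notin Z_{R_0}$.

\smallskip\noindent\emph{Step 2: a trace over $R_0$.}
Let $N$ be the transcendence degree of $\Frac R_0$. For $R_0$ and its normal finite extensions, we take the reflexive hull of $\Omega^N$ as canonical module. By \eqref{eq.dual}, there is $s\in\mJ(\omega_{R_0})$ with $s\eta\ne0$ in $H^d(\omega_{R_0})$. By Proposition \ref{prop.forms}, $s$ is a sum of traces of K\"ahler $N$-forms on normal finite extensions of $R_0$. These trace maps are $R_0$-linear maps of canonical modules. So there are such an extension $S$ and a form $\theta\in\Omega^N_S$ with
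\[
\theta\eta\ne0\quad\text{in}\quad H^d_{\fm_0}(\omega_S)=\bigoplus_{\fn}H^d_\fn(\omega_S),
\]
where $\fn$ runs over the maximal ideals of $S$.

Write $S$ as a localization of a normal finitely generated $\bQ$-domain $B_1$ of dimension $N$, and choose algebra generators of $B_1$. For $N$ general $\bQ$-linear combinations $b_1,\dots,b_N$ of these generators, $B_1$ is finite over the polynomial ring $P=\bQ[b_1,\dots,b_N]$. The forms $db=db_1\wedge\dots\wedge db_N$ obtained in this way generate $\Omega^N_{B_1}$. So we may assume that $\theta=db$. Fix $\fn$ such that $\theta\eta\neq0$ in $H^d_\fn(\omega_S)$.

Let $T_0$ be the completion of $S_\fn$, and let $A_0$ be the completion of $P$ at $\fn\cap P$. Then $T_0$ is a normal domain that is finite over the regular local ring $A_0$. The duality isomorphism $\omega_{B_1}\cong\Hom_P(B_1,P)$ sends $db$ to the field trace. After completing, we obtain $\omega_{T_0}\cong\Hom_{A_0}(T_0,A_0)$, with $db$ corresponding to $\Tr_{T_0/A_0}$. Consider the natural map
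\[
H^d(\omega_{T_0})=\Hom_{A_0}(T_0,A_0)\otimes_{A_0}H^d(A_0)\longrightarrow\Hom_{A_0}\big(T_0,H^d(A_0)\big).
\]
It is Matlis dual to the map from $T_0$ to its double dual over $A_0$. Since $T_0$ is normal, it is reflexive over $A_0$, so the map is an isomorphism. It sends $\theta\eta$ to the function $t\mapsto\Tr_{T_0/A_0}(t\eta)$. Therefore
\begin{equation}\label{eq.trace0}
\Tr_{T_0/A_0}(t\eta)\ne0\quad\text{for some }t\in T_0 .
\end{equation}

\smallskip\noindent\emph{Step 3: base change to $R$.}
Let $T$ be the completion of $S\otimes_{R_0}R$ at a maximal ideal over $\fn$. The ring $S\otimes_{R_0}R$ is a localization of $S\otimes_{k_0}k$, so it is normal. Hence $T$ is a normal local domain. The map $T_0\to T$ is flat, and $\fn T$ is the maximal ideal because residue field extensions are separable. In particular, $\bx$ is a system of parameters of $T$.

Every subfield of a complete local $\bQ$-algebra lies in a coefficient field. So we may write $A_0=\lambda_0[[\by]]$ and choose coefficient fields $\lambda\supseteq\lambda_0$ of $T_0$ and $\Lambda\supseteq\lambda$ of $T$. Put $A_1=\lambda[[\by]]$ and $A=\Lambda[[\by]]$.

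The map $T_0\otimes_{A_1}A\to T$ is an isomorphism. Indeed, both rings are complete, local and flat over $T_0$, and both reduce modulo $\fn$ to the field $\Lambda$. It follows that $T$ is finite over $A$ and that $\Tr_{T/A}$ is the base change of $\Tr_{T_0/A_1}$. By \eqref{eq.trace0} and transitivity of the trace, $\Tr_{T_0/A_1}(t\eta)\ne0$. Since $H^d(A_1)\to H^d(A)$ is injective, $\Tr_{T/A}(t\eta)\ne0$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $\cl$ satisfy {\rm (P), (M)} and {\rm (S)}. Let $R$ be algebraic, and let $J$ be generated by part of a system of parameters. Then $J^{\cl}\subseteq J^{\KH}$. If $\cl$ also satisfies {\rm (C)}, then $J^{\cl}=J^{\KH}$. In that case $R$ has rational singularities if and only if one, equivalently every, ideal generated by a full system of parameters is $\cl$-closed.
\end{theorem}

\begin{proof}
The case $d=0$ follows from (M), so assume $d\ge1$. First let $J=(\bx)$ be generated by a full system of parameters. Suppose $u\in J^{\cl}$ but $u\notin J^{\KH}$, and choose $T$, $A$ and $t$ as in Proposition \ref{prop.detect}. By (P), we have $[u/\bx]\in N(T)$, so $t[u/\bx]\in N(T)$. This contradicts Lemma \ref{lem.galois}.

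Next let $J=(x_1,\dots,x_i)$, and extend these generators to a system of parameters. The first case and repeated use of Theorem \ref{thm.emrs}(d) give
\[
J^{\cl}\subseteq\bigcap_{t_{i+1},\dots,t_d}\big(J+(x_{i+1}^{t_{i+1}},\dots,x_d^{t_d})\big)^{\KH}=J^{\KH}.
\]
The remaining assertions follow from Corollary \ref{cor.smallest} and Theorem \ref{thm.emrs}(e).
\end{proof}

\begin{remark}
Neither (C) nor (M) can be dropped from Theorem A. The identity operation satisfies (P), (M) and (S). Integral closure satisfies (P) and (S), and it satisfies (C) because it contains KH closure \cite[Section 3]{EMRS}. Neither operation agrees with KH closure on parameter ideals.
\end{remark}

\section{Modules, test ideals, and big Cohen-Macaulay algebras}

\begin{theorem}\label{thm.modules}
Let $\cl$ be a functorial, residual and persistent closure operation on finitely generated modules over the rings in $\cC$, satisfying {\rm (C)} and {\rm (M)}. Let $R$ be algebraic. Then $I^{\KH}\subseteq I^{\cl}$ for all ideals $I$, and $L^{\cl}_M\subseteq L^{\calt}_M$ for all finitely generated $R$-modules $L\subseteq M$.
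\end{theorem}

\begin{proof}
The first containment is Corollary \ref{cor.smallest}. For the second, we may assume $L=0$ by residuality. Suppose $u\in0^{\cl}_M$, but $u\otimes s\ne0$ in $M\otimes_R\Gamma(Y',\omega_{Y'})$ for some regular alteration $Y'$ and some $s$. We may take $Y'$ connected. Then $S=\Gamma(Y',\cO_{Y'})$ is a normal finite extension of $R$, and $Y'\to\Spec S$ is a resolution.

Choose a maximal ideal $\fn$ of $S$ at which $u\otimes s$ remains nonzero. By persistence, we may replace $R$ by $S_\fn$ and $M$ by $S_\fn\otimes_RM$. Now $R$ is normal, $s\in\mJ(\omega_R)$, and $u\otimes s\ne0$ in $M\otimes_R\mJ(\omega_R)$.

Some linear map $M\otimes_R\mJ(\omega_R)\to E$ is nonzero on $u\otimes s$. By \eqref{eq.dual}, it corresponds to a map
\[
f:M\to\Hom_R(\mJ(\omega_R),E)=H^d_\fm(R)/Z_R\qquad\text{with }f(u)\ne0 .
\]
By Theorem \ref{thm.emrs}(c), the target is the increasing union of the cyclic submodules $R/(\bx^t)^{\KH}$. So $f$ takes values in one of them. Functoriality shows that $f(u)$ lies in the $\cl$-closure of zero in $R/(\bx^t)^{\KH}$.

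Condition (S) holds by functoriality, so $(\bx^t)^{\KH}=(\bx^t)^{\cl}$ by Theorem \ref{thm.main}. This ideal is $\cl$-closed by idempotence. Residuality now gives $f(u)=0$, a contradiction.
\end{proof}

Let $\tau_{\cl}(R)$ be the set of $c\in R$ such that $cL^{\cl}_M\subseteq L$ for all finitely generated $L\subseteq M$.

\begin{corollary}\label{cor.test}
With the hypotheses of Theorem \ref{thm.modules}, suppose $R$ is normal. Then
\[
\mJ(R)\subseteq\tau_{\cl}(R)\subseteq\operatorname{Ann}_R\big(\omega_R/\mJ(\omega_R)\big).
\]
In particular, all submodules are $\cl$-closed if $R$ is of KLT type, and $\tau_{\cl}(R)=\mJ(R)$ if $R$ is quasi-Gorenstein.
\end{corollary}

\begin{proof}
The first containment follows from Theorem \ref{thm.modules} and Theorem \ref{thm.emrs}(f). If $c\in\tau_{\cl}(R)$, then $c(\bx^t)^{\KH}\subseteq(\bx^t)$ for all $t$, so $cZ_R=0$. By \eqref{eq.dual}, $Z_R$ is the Matlis dual of $\omega_R/\mJ(\omega_R)$, which gives the second containment. When $\omega_R\cong R$, the two outer ideals coincide.
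\end{proof}

An assignment $R\mapsto B_R$ of balanced big Cohen-Macaulay $R$-algebras is \emph{weakly functorial} on $\cC$ if every map $R\to S$ in $\cC$ extends to a ring map $B_R\to B_S$. No compatibility among these extensions is required.

\begin{corollary}\label{cor.bcm}
Let $R\mapsto B_R$ be weakly functorial on $\cC$, and let $R$ be algebraic. Then $JB_R\cap R=J^{\KH}$ for every parameter ideal $J$, and
\[
\ker\big(H^d_\fm(R)\to H^d_\fm(B_R)\big)=Z_R .
\]
Thus $R$ has rational singularities if and only if it is Cohen-Macaulay and this kernel vanishes. If $R$ is of KLT type, then $R\to B_R$ is pure.
\end{corollary}

\begin{proof}
Let $L^{\cl}_M$ be the kernel of $M\to B_R\otimes_R M/L$. This defines a functorial, residual closure operation. It is persistent by weak functoriality. It satisfies (C) and (M) because systems of parameters are regular sequences on $B_R$. Theorem \ref{thm.main} therefore gives the first assertion.

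The transition maps in $H^d_\fm(B_R)=\varinjlim B_R/(\bx^t)B_R$ are injective. So $[u/\bx^t]$ lies in the kernel exactly when $u\in(\bx^t)B_R\cap R=(\bx^t)^{\KH}$, that is, when $[u/\bx^t]\in Z_R$. A ring has rational singularities exactly when it is Cohen-Macaulay and $Z_R=0$, by Theorem \ref{thm.emrs}(c) and (e). Purity follows from Corollary \ref{cor.test}.
\end{proof}

\section{Connections to positive characteristic}

Question 8.1 of \cite{EMRS} proposes, as an analog of KH closure, the smallest persistent closure in characteristic $p>0$ that contains the tight closure of parameter ideals. It asks whether this closure commutes with localization and whether it characterizes $F$-rational singularities. In this section we work with excellent local domains of characteristic $p$ and local homomorphisms. Recall that the plus closure is $I^+=IR^+\cap R$.

\begin{corollary}\label{cor.charp}
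Plus closure is the smallest closure operation satisfying {\rm (P)} and {\rm (C)}. It is also the smallest persistent closure operation containing the tight closure of parameter ideals.
\end{corollary}

\begin{proof}
Suppose $\cl$ satisfies (P) and (C), and let $u\in IR'\cap R$ for a finite domain extension $R'$ of $R$. Apply Proposition \ref{prop.colon} with $V=\Spec R'$. As in Corollary \ref{cor.smallest}, we get $u\in I^{\cl}$. So $\cl$ contains plus closure.

Plus closure is persistent. It satisfies (C) because $R^+$ is a big Cohen-Macaulay algebra \cite{HH92}. It agrees with tight closure on parameter ideals \cite{Smi94}. In particular, any closure containing the tight closure of parameter ideals satisfies (C). Both assertions follow.
\end{proof}

The proposed closure therefore commutes with localization, and it is generated by the same two axioms as KH closure. However, $F$-rationality does not force all ideals to be closed. An $F$-finite domain in which all ideals are plus closed is $F$-pure, and there are $F$-rational rings that are not $F$-pure \cite{Wat}.

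\section{Further questions}

Corollary \ref{cor.smallest} holds for every ring in $\cC$. We have proved the upper bound only for algebraic rings, because Proposition \ref{prop.detect} descends to a ring essentially of finite type over $\bQ$.

\begin{question}
Does Theorem A hold for all complete local domains containing $\bQ$?
\end{question}

If $R$ is an algebra over $\mathbb C$, the coefficient field $\Lambda$ in Proposition \ref{prop.detect} need not contain the given copy of $\mathbb C$. Our proof therefore uses persistence under automorphisms that may not be $\mathbb C$-linear.

\begin{question}
Does Theorem A remain true for closure operations on $\mathbb C$-algebras that are only persistent under $\mathbb C$-algebra maps?
\end{question}

Finally, Theorem C bounds every closure of the kind considered by the canonical alteration closure. We have not shown that this bound is attained.

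\begin{question}
Is the canonical alteration closure persistent under all local homomorphisms? If not, what is the largest persistent closure that it contains?
\end{question}

\end{document}
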